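\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\td}{tr.deg}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[subsubsection]{Examples}
\numberwithin{equation}{section}

\title[Abhyankar valuation ideals and Frobenius powers]
{Uniform approximation of Abhyankar valuation ideals via Frobenius powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Datta's uniform approximation theorem
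for Abhyankar valuation ideals on regular varieties of prime characteristic.
It rests on a degree count and the flatness of Frobenius, and uses neither
local uniformization nor test ideals.
\end{abstract}

\maketitle

Fix a field $k$ of characteristic $p>0$ with $[k:k^p]<\infty$, for example a
perfect field, and a finitely generated field extension $K$ of $k$. A
real-valued valuation $\nu$ of $K/k$ with a center on a model $X$ of $K$
filters $\mathcal O_X$ by the \emph{valuation ideals} $\fa_m(X)$, which are
cut out by the conditions $\nu(f)\geq m$. Our purpose is to give a direct
proof of the following comparison between this filtration and the powers of
its terms.

\begin{mainthm}\label{thmA}
Suppose that $\nu$ is a nontrivial real-valued Abhyankar valuation of $K/k$,
and that it has a center on a regular $k$-variety $X$ with function field
$K$. Then there is a real number $e\geq0$ for which
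\[
\fa_m(X)^\ell\subseteq\fa_{\ell m}(X)\subseteq\fa_{m-e}(X)^\ell
\qquad\text{for all } m\in\mathbb R_{\geq0},\ \ell\in\mathbb N .
\]
\end{mainthm}

For perfect $k$ this is the main theorem of Datta \cite[Theorem A]{Dat20}.
The original result, in characteristic $0$, is due to Ein, Lazarsfeld and
Smith \cite{ELS03}, who used multiplier ideals (see also \cite{Blu18}). A
version in mixed characteristic is proved in Datta's appendix to
\cite{BMP24}.

The proof in \cite{Dat20} starts from the subadditivity of asymptotic test
ideals, and its main task is to bound those ideals from above. For this it
monomializes $\nu$ by the local uniformization theorem of Knaf and Kuhlmann
\cite{KK05}, establishes transformation rules for test ideals under
birational and essentially \'etale maps, and applies the formula for the test
ideal of a monomial ideal. We replace all of these steps by one containment
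in a Frobenius power.

\begin{mainthm}\label{thmB}
Let $\nu$ be a nontrivial real-valued Abhyankar valuation of $K/k$, and let
$R$ be a regular domain with fraction field $K$ on which $\nu$ is
nonnegative. Put $\fa_m=\{f\in R:\nu(f)\geq m\}$. Then there is a real number
$e\geq0$ for which
\[
\fa_{qm-e}\subseteq\fa_{m-e}^{[q]}
\qquad\text{for all } m\in\mathbb R \text{ and all powers } q \text{ of } p .
\]
\end{mainthm}

The Abhyankar condition provides a basis of $K$ over $K^p$ in which $\nu$ is
computed term by term. To prove Theorem \ref{thmB}, we expand an element of
$R$ in this basis and clear denominators. No control of the denominator is
needed, because the flatness of Frobenius lets us cancel it without loss.
This is why we never have to pass to another model of $K$.

As in \cite{ELS03, Dat20}, an inequality of Izumi type follows. For a more
general form, see Rond and Spivakovsky \cite{RS14}.

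\begin{maincor}\label{corC}
In Theorem \ref{thmB}, assume that $(R,\fm)$ is local and that $\nu$ is
centered at $\fm$. For every real-valued valuation $w$ of $K$ centered at
$\fm$, there is a constant $C>0$ with $\nu(f)\leq Cw(f)$ for all nonzero
$f\in R$.
\end{maincor}

Several of our ingredients are borrowed. The degree count \eqref{count} is
due to Datta and Smith \cite{DS16, DS17}, and the basis built from it comes
from the classical proof of the fundamental inequality for extensions of
valuations \cite[VI, \S8.1]{Bou89}. The passage from Theorem \ref{thmB} to
Theorem \ref{thmA} is the argument that Hochster and Huneke devised for
symbolic powers \cite{HH02}. Estimates related to Theorem \ref{thmB}, phrased
in terms of maps inverse to Frobenius, underlie Canton's log discrepancies
\cite{Can20}; see also \cite[Lemma 3.3]{FHX26} for divisorial valuations.
What is new, to our knowledge, is the direct proof of Theorem \ref{thmB} and
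the resulting route to Theorem \ref{thmA}.

We prove the borrowed steps as well. Only three textbook facts are quoted in
the proof of Theorem \ref{thmA}: the finite generation of the value group and
residue field of an Abhyankar valuation, the flatness of Frobenius on a
regular ring, and Krull's intersection theorem.

\medskip
\noindent\textbf{Structure of the paper:} After fixing notation in Section
\ref{sec-conv}, we construct the basis in Section \ref{sec-abh} and recall
two consequences of the flatness of Frobenius in Section \ref{sec-p}. Section
\ref{sec-B} contains the proof of Theorem \ref{thmB}. Theorem \ref{thmA} and
Corollary \ref{corC} follow in Section \ref{sec-cons}, where we also recover
Datta's bound on asymptotic test ideals.

\section{Conventions}\label{sec-conv}

We write $\mathbb N=\{1,2,\dots\}$, and $q$ always denotes one of
$p,p^2,\dots$. Regular rings are Noetherian, and varieties are integral,
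separated and of finite type over $k$. For an ideal $I$ and an element $f$ of
a ring $R$, we put $(I:f)=\{g\in R: gf\in I\}$, and $I^{[q]}$ is the ideal
generated by the $q$-th powers of the elements of $I$. In characteristic $p$
one has $(I^{[q]})^\ell=(I^\ell)^{[q]}$ and $(I^{[q]})^{[p]}=I^{[pq]}$. For a
field $L$, the symbol $L^p$ denotes the subfield of $p$-th powers. All
valuations are real-valued, with $\nu(0)=\infty$.

\section{Abhyankar valuations}\label{sec-abh}

\subsection{Background on valuations}
Let $\nu$ be a valuation of $K$ that is trivial on $k$, with valuation ring
$R_\nu$, value group $\Gamma\subseteq\mathbb R$ and residue field $\kappa$.
For a subring $R\subseteq R_\nu$ and $m\in\mathbb R$, set
$\fa_m=\fa_m(R)=\{f\in R:\nu(f)\geq m\}$. This is the unit ideal when
$m\leq0$. Since $\nu(fg)=\nu(f)+\nu(g)$, we have
\begin{equation}\label{cancel}
\fa_m\fa_{m'}\subseteq\fa_{m+m'}
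\qquad\text{and}\qquad
(\fa_{m+\nu(d)}:d)=\fa_m
\end{equation}
for all $m,m'\in\mathbb R$ and all nonzero $d\in R$.

A point $x$ of a variety $X$ with function field $K$ is the \emph{center} of
$\nu$ if $R_\nu$ dominates $\mathcal O_{X,x}$. The sections of $\fa_m(X)$
over an open set $U$ are then $\fa_m(\mathcal O_X(U))$ if $x\in U$, and
$\mathcal O_X(U)$ otherwise. This ideal sheaf is quasi-coherent. Indeed, for
$m>0$ it is the kernel of $\mathcal O_X\to j_*\mathcal O_Z$, where $j$ is the
natural map to $X$ from the one-point scheme $Z=\Spec(R_\nu/\fa_m(R_\nu))$.

Let $r=\dim_{\mathbb Q}(\mathbb Q\otimes\Gamma)$ and $s=\td\kappa/k$. The
valuation $\nu$ is \textbf{Abhyankar} if $r+s=\td K/k$. In that case
\emph{$\Gamma\cong\mathbb Z^r$, and $\kappa$ is a finitely generated
extension of $k$} \cite[VI, \S10.3, Corollary 1]{Bou89}. (The reason is that
$r$ elements with independent values and $s$ units with algebraically
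independent residues generate a purely transcendental subfield for which both
assertions hold. The field $K$ is finite over this subfield, so the
ramification index and residue degree are finite.)

\subsection{A basis adapted to the valuation}
The Abhyankar hypothesis is used only in the next lemma.

\begin{lemma}\label{basis}
If $\nu$ is Abhyankar, then $K$ has a basis $z_1,\dots,z_N$ over $K^p$ such
that
\begin{equation}\label{orth}
\nu\Big(\sum_i g_i^pz_i\Big)=\min_i\nu(g_i^pz_i)
\qquad\text{for all } g_1,\dots,g_N\in K .
\end{equation}
\end{lemma}

\begin{proof}
A finitely generated extension $L/k$ of transcendence degree $t$ satisfies
$[L:L^p]=p^t[k:k^p]$. This is clear for $L_0=k(T_1,\dots,T_t)$, and it passes
to a finite extension $L$ of $L_0$ because $[L^p:L_0^p]=[L:L_0]$. Applying
the formula to $\kappa$ and to $K$ gives
\begin{equation}\label{count}
[\Gamma:p\Gamma]\,[\kappa:\kappa^p]=p^r\cdot p^s[k:k^p]=[K:K^p].
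\end{equation}

Choose elements $u_i\in K^\times$ whose values represent each class of
$\Gamma/p\Gamma$ once, and units $y_j\in R_\nu$ whose residues form a basis
of $\kappa$ over $\kappa^p$. Suppose that $g_j\in K$ are not all zero, and
let $g$ be one of least value. Then $\sum_j(g_j/g)^py_j$ lies in $R_\nu$ and
has nonzero residue, so
\[
\nu\Big(\sum_j g_j^py_j\Big)=\min_j\nu(g_j^p)\in p\Gamma .
\]
Consequently, in a sum $\sum_i u_i\big(\sum_j g_{ij}^py_j\big)$ the nonzero
outer terms have values in different classes modulo $p\Gamma$. These values
are distinct, so the value of the sum is the least of them. Thus the products
$u_iy_j$ satisfy \eqref{orth}. In particular they are linearly independent
over $K^p$, and by \eqref{count} they form a basis.
\end{proof}

\section{Characteristic $p$ preliminaries}\label{sec-p}

\subsection{Flatness of Frobenius}
The Frobenius endomorphism of a regular ring of characteristic $p$ is flat
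\cite[Theorem 2.1]{Kun69}. Regularity will be used only through the following
standard consequences. The second says that ideals of a regular domain are
tightly closed \cite{HH90}.

\begin{lemma}\label{flat}
Let $R$ be a regular domain of characteristic $p$, let $I\subseteq R$ be an
ideal, and let $f\in R$.
\begin{enumerate}
\item $(I^{[q]}:f^q)=(I:f)^{[q]}$ for all $q$.
\item If some nonzero $c\in R$ satisfies $cf^q\in I^{[q]}$ for all $q$, then
$f\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $f$ is an injection $R/(I:f)\to R/I$. Its base change along
the flat map $g\mapsto g^q$ is the map $R/(I:f)^{[q]}\to R/I^{[q]}$ given by
multiplication by $f^q$. The injectivity of the latter is (1).

In (2), we get $c\in(I:f)^{[q]}\subseteq(I:f)^q$ for all $q$. By Krull's
intersection theorem, the powers of a proper ideal in a Noetherian domain
intersect in zero. Hence $(I:f)=R$.
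\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec-B}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}}]
Take a basis $z_1,\dots,z_N$ as in Lemma \ref{basis}. Multiplying each $z_i$
by the $p$-th power of a denominator preserves \eqref{orth}, so we may assume
that $z_i\in R$. Define
\[
e\coloneqq\frac{1}{p-1}\max_i\nu(z_i)\geq0 .
\]

We first treat $q=p$. Let $f\in\fa_{pm-e}$. Expanding $f$ in the basis and
clearing denominators, we obtain
\[
d^pf=\sum_i g_i^pz_i\qquad\text{with } d,g_i\in R,\ d\neq0 .
\]
By \eqref{orth}, every term on the right has value at least $\nu(d^pf)$.
Therefore
\[
p\,\nu(g_i)\ \geq\ p\,\nu(d)+(pm-e)-(p-1)e\ =\ p\big(m-e+\nu(d)\big).
\]
So every $g_i$ belongs to $J\coloneqq\fa_{m-e+\nu(d)}$, and
$d^pf\in J^{[p]}$. Lemma \ref{flat}(1) and \eqref{cancel} now give
\[
f\in(J^{[p]}:d^p)=(J:d)^{[p]}=\fa_{m-e}^{[p]} .
\]

This proves the case $q=p$ for every real $m$. If the theorem holds for $q$,
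then
\[
\fa_{pqm-e}\subseteq\fa_{qm-e}^{[p]}\subseteq\fa_{m-e}^{[pq]},
\]
and the general case follows by induction.
\end{proof}

\section{Consequences of Theorem \ref{thmB}}\label{sec-cons}

\subsection{Proof of Theorem \ref{thmA}}
Let $R$ and $e$ be as in Theorem \ref{thmB}. We claim that
\begin{equation}\label{affine}
\fa_m^\ell\subseteq\fa_{\ell m}\subseteq\fa_{m-e}^\ell
\qquad\text{for all } m\in\mathbb R_{\geq0},\ \ell\in\mathbb N .
\end{equation}
The first inclusion follows from \eqref{cancel}. For the second, let
$f\in\fa_{\ell m}$ be nonzero. For every $q$, Theorem \ref{thmB} gives
\[
f^{\lceil q/\ell\rceil}\in\fa_{qm}\subseteq\fa_{qm-e}
\subseteq\fa_{m-e}^{[q]} .
\]
Taking $\ell$-th powers and using $\ell\lceil q/\ell\rceil\leq \ell+q$, we
find that
\[
f^\ell\cdot f^q\in\big(\fa_{m-e}^\ell\big)^{[q]} .
\]
Lemma \ref{flat}(2), with $c=f^\ell$, shows that $f\in\fa_{m-e}^\ell$. This
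proves \eqref{affine}.

Now cover $X$ by finitely many affine open sets. On those that miss the
center of $\nu$, all the ideals in Theorem \ref{thmA} are the unit ideal. The
coordinate ring of each of the others is a regular subring of $R_\nu$ with
fraction field $K$, so it satisfies \eqref{affine} for some $e$. Since
\eqref{affine} remains true when $e$ is increased, the largest of these
constants works on all of $X$. \qed

\subsection{Proof of Corollary \ref{corC}}
Let $\delta>0$ be the least value of $w$ on a finite set of generators of
$\fm$. Both valuations vanish on units, so let $f\in\fm$ be nonzero, and
choose $h\geq1$ with $f\in\fm^h\setminus\fm^{h+1}$. Then $w(f)\geq h\delta$.
By \eqref{affine}, we have
$\fa_{(h+1)(e+1)}\subseteq\fa_1^{h+1}\subseteq\fm^{h+1}$. Hence
\[
\nu(f)<(h+1)(e+1)\leq2h(e+1)\leq\frac{2(e+1)}{\delta}\,w(f),
\]
and we may take $C=2(e+1)/\delta$. \qed

\subsection{Asymptotic test ideals}
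Although it was not needed above, the main technical result
\cite[Theorem B]{Dat20} of Datta's paper also follows from Theorem
\ref{thmB}. We use the definitions of \cite[\S4]{Dat20}. Let $R$ be a
Noetherian domain whose Frobenius map is finite, as is the case when $R$ is
essentially of finite type over $k$. For a nonzero ideal $I$ and $t>0$, the
test ideal $\tau(I^t)$ is the smallest nonzero ideal $J$ such that
\[
\phi\big(J\cdot I^{\lceil t(q-1)\rceil}\big)\subseteq J
\]
for all $q$ and all additive maps $\phi\colon R\to R$ satisfying
$\phi(g^qh)=g\phi(h)$ for $g,h\in R$. The asymptotic test ideals of the
valuation ideals are
$\tau_m(\fa_\bullet)=\sum_{\ell\in\mathbb N}\tau(\fa_{\ell m}^{1/\ell})$.

\begin{corollary}
Let $R$ and $e$ be as in Theorem \ref{thmB}, and assume that the Frobenius
map of $R$ is finite. Then $\tau_m(\fa_\bullet)\subseteq\fa_{m-e}$ for all
$m\geq0$. In particular,
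\[
(0)\neq\fa_e\subseteq\bigcap_{m\geq0}\big(\fa_m:\tau_m(\fa_\bullet)\big).
\]
\end{corollary}

\begin{proof}
All the valuation ideals are nonzero, because $\nu$ is nontrivial. For $q$
and $\phi$ as above and $\ell\in\mathbb N$,
\[
\phi\big(\fa_{m-e}\cdot\fa_{\ell m}^{\lceil(q-1)/\ell\rceil}\big)
\subseteq\phi(\fa_{qm-e})
\subseteq\phi\big(\fa_{m-e}^{[q]}\big)\subseteq\fa_{m-e}.
\]
By minimality, $\tau(\fa_{\ell m}^{1/\ell})\subseteq\fa_{m-e}$. The last
assertion follows from $\fa_e\fa_{m-e}\subseteq\fa_m$.
\end{proof}

\subsection{Examples}
We close by computing the constant $e$ in a basic case, and by showing where
the argument stops for a valuation that is not Abhyankar.

\begin{examples}\leavevmode
\begin{enumerate}
\item Let $k$ be perfect, and let $\nu$ be a monomial valuation on
$R=k[x_1,\dots,x_n]$ with positive weights. The monomials with all exponents
less than $p$ form a basis satisfying \eqref{orth}, so our proof gives
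$e=\nu(x_1\cdots x_n)$. No constant $e'<e$ works in Theorem \ref{thmB}.
Indeed, define $m$ by $pm-e'=(p-1)e$. Then $m>e'$, and
$(x_1\cdots x_n)^{p-1}$ lies in $\fa_{pm-e'}$ but not in
$\fa_{m-e'}^{[p]}\subseteq(x_1^p,\dots,x_n^p)$.

\item Embed $K=\mathbb F_p(x,y)$ in $\mathbb F_p((t))$ by sending $x$ to $t$
and $y$ to an element of $t\,\mathbb F_p[[t]]$ that is transcendental over
$\mathbb F_p(t)$. Let $\nu$ be the restriction of the $t$-adic valuation.
Here $\Gamma=\mathbb Z$ and $\kappa=\mathbb F_p$, so the construction in
Lemma \ref{basis} yields only $p$ elements, whereas $[K:K^p]=p^2$. Valuations
of this kind are the counterexamples to uniform approximation given in
\cite[\S6.3]{Dat20}.
\end{enumerate}
\end{examples}

\end{document}
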